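# Expected Distances in Polygons with Holes and Superpositions of Analytic Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the expected geodesic distance between two random points in a polygon with holes has no closed form, answering a question of Abrahamsen and Fredslund-Hansen. This holds even if a formula may use all algebraic functions, antiderivatives, and *arbitrary* analytic functions of up to three variables. For polygons with one hole the number three is optimal, as functions of four variables suffice.

The lower bound comes from a general theorem in the spirit of Hilbert's thirteenth problem. The periods of a family of curves with $m$ moduli and full monodromy cannot be composed from algebraic functions, antiderivatives and analytic functions of fewer than $m$ variables.

## 1 Introduction

Let $P$ be a polygon, possibly with holes, and let $d(p,q)$ be the Euclidean length of a shortest path in $P$ from $p$ to $q$. We study the expected distance
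$$E(P)=\frac1{|P|^2}\iint_{p\in P}\iint_{q\in P}d(p,q)\,dq\,dp$$
as a function of the coordinates of the corners. Abrahamsen and Fredslund-Hansen [1] gave an algorithm that writes $E(P)$ in terms of elementary functions when $P$ is simple. They asked whether a closed form also exists when $P$ has holes.

**Closed forms.** To make a negative answer convincing, we use a generous definition. A function has a *closed form of arity $k$* near a point if it is the last member of a finite sequence of functions, holomorphic on a common complex neighbourhood, each of which is one of the following:

- a constant or a coordinate;
- algebraic over the field generated by the earlier members;
- $\varphi(f_1,\dots,f_k)$, where the $f_i$ are earlier members and $\varphi$ is any holomorphic function;
- a *quadrature*, that is, a function whose first partial derivatives are all earlier members.

Arity 1 covers the elementary functions, $\Gamma$, $\zeta$, the polylogarithms, and all hypergeometric functions ${}_pF_q$ with fixed parameters. Arity 3 covers the elliptic integrals of all three kinds. Integrating out a variable is not allowed, since that is how $E(P)$ is defined.

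We use two closure properties. By the chain rule, partial derivatives preserve the arity. So does substituting algebraic functions for the variables, provided that we pass through a point where the leading coefficients of the finitely many algebraic equations in the sequence are nonzero.

Table 1 summarizes the results.

| Function | Sufficient arity | Insufficient arity | Reference |
|---|---|---|---|
| $E(P)$, no holes | 1 | – | [1] |
| $E(P)$, one hole | 4 | 3 | Sections 3 and 4 |
| $E(P)$, two or more holes | not determined here | 3 | Section 3 |
| Hyperelliptic integral $J_g$ | $2g-1$ | $2g-2$ | Section 2 |

*Table 1: The arity needed for a closed form.*

**Polygons with holes.** Besides simple polygons, exact formulas are known for mean distances in polyhedra [6]. Fekete, Mitchell and Beurer [10] showed that the expected geodesic $L_1$-distance from one point in a polygon with holes is piecewise cubic. Integrals such as $E(P)$ can also be evaluated numerically to high precision [16]. The familiar impossibility results in computational geometry, for the Fermat–Weber point [5] and for weighted regions [9], exclude radicals. They concern algebraic functions, which our definition grants for free.

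**Theorem 1.** *For every $h\ge1$ there is a nonempty open set $\mathcal U$ of polygons with $h$ holes such that $E(P)$ has no closed form of arity 3 on any nonempty open subset of $\mathcal U$. For $h=1$, the polygons are convex hexagons with a convex quadrilateral hole.*

Case distinctions and long formulas do not help. In the next statement, each operation in a formula is applied at a point where it is analytic.

**Corollary 2.** *Fix countably many constants and countably many analytic functions of at most three variables. There is a polygon $P$ with one hole such that no formula built from these, from algebraic operations and from the coordinates of $P$ has the value $E(P)$.*

For one hole we prove a matching upper bound. The only special functions it needs are periods of curves with at most eight branch points.

**Theorem 3.** *Every nonempty open set of polygons with one hole has a nonempty open subset on which $E(P)$ has a closed form of arity 4.*

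**Superpositions.** Hilbert's thirteenth problem [12] asks when a function can be composed from functions of fewer variables. For continuous functions this is always possible [3, 15]. For analytic functions, counting coefficients shows that it is not possible in general. Ostrowski [17] proved that $\sum_n x^n/n^y$ cannot be composed from algebraic functions and analytic functions of one variable, because it satisfies no algebraic differential equation. Stepanova [20] constructed differentially algebraic functions that cannot be composed from addition and functions of one variable. See [21] for a survey.

Ostrowski's method does not apply to periods, whose derivatives span a finite-dimensional space over the rational functions. Differential Galois theory does apply to them. Its classical results exclude quadratures, single-valued functions, or linear equations of lower order [13, 19], but not arbitrary analytic functions. We are not aware of an earlier result of the following kind.

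**Theorem 4.** *For $g\ge2$, the function of $2g-1$ variables*
$$J_g(t)=\int_0^1\frac{dr}{\sqrt{r(1-r)(1-t_1r)\cdots(1-t_{2g-1}r)}}$$
*has no closed form of arity $2g-2$ near any point.*

Our proof lets derivations act on Kähler differentials, an idea of Ax [4]. It also uses the connection form of a linear system, as do Blázquez-Sanz, Casale, Freitag and Nagloo [7]. The main step shows that the adjoint module of the system never occurs among the differentials of a field of closed forms. This forces any reduction in the number of variables to come from algebraic curves along which the system is trivial.

## 2 Abelian integrals

Let $m\ge2$ and let $U\subset\mathbb C^m$ be Zariski open and nonempty. Let $C_t$, $t\in U$, be an algebraic family of smooth projective curves of genus $g\ge1$. Put $G=\mathrm{Sp}_{2g}(\mathbb C)$, with Lie algebra $\mathfrak g$. We assume:

- **(M)** The monodromy on $H_1(C_t,\mathbb C)$ is Zariski dense in $G$.
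- **(N)** There is no algebraic curve in $U$ along which all the $C_t$ are isomorphic.

Let $\omega$ be a rational differential on $C_t$ that is rational in $t$, has no residues and is not exact. Let $\gamma$ be a cycle, or a path whose endpoints depend algebraically on $t$ and are not poles of $\omega$. Put $J(t)=\int_\gamma\omega$.

**Theorem 5.** *If $J$ has a closed form of arity $m-1$ near some point, then $J$ is an algebraic function.*

**The differential system.** Choose differentials $\omega_1,\dots,\omega_{2g}$ without residues, rational in $t$ and regular at the endpoints of $\gamma$, that form a symplectic basis of de Rham cohomology. Let $\Pi$ be their period matrix over a symplectic basis of cycles. By Riemann's bilinear relations [11], we can scale $\Pi$ by a constant so that it takes values in $G$. Write $\partial_j=\partial/\partial t_j$ and $I=(\int_\gamma\omega_i)_i$. Differentiating under the integral sign gives the Gauss–Manin system
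$$\partial_j\Pi=A_j\Pi,\qquad \partial_jI=A_jI+b_j,\qquad A_j\in\mathfrak g\otimes\mathbb C(t).\tag{1}$$
The vectors $b_j$ are algebraic, since exact forms and moving endpoints contribute only boundary values. For the same reason, $J$ differs by an algebraic function from $\lambda\cdot I$ for some nonzero $\lambda\in\mathbb C(t)^{2g}$.

We shrink $U$ so that the $\omega_i$ form a basis everywhere and the $A_j$ are regular. Write $A=\sum_jA_j\,dt_j$.

**Lemma 6.** *No irreducible algebraic curve $Z$ with a nonconstant map $t:Z\to U$ carries an invertible matrix $\Pi_Z$ of regular functions with $d\Pi_Z=A\,\Pi_Z$.*

*Proof.* We may take $Z$ smooth. Along $Z$, the period matrix would be $\Pi_Z$ times a constant matrix, and hence single-valued. The normalized periods would then define a holomorphic map from $Z$ to the Siegel upper half-space. This space is isomorphic to a bounded domain, and $Z$ is a compact curve minus finitely many points, so the map is constant. By Torelli's theorem [11], the curves $C_t$ are isomorphic along $Z$. This contradicts (N). ∎

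**Towers.** Let $\mathcal M$ be the field of meromorphic germs at a point where $\Pi$, $I$ and the given closed form are holomorphic. For a combination $D=\sum a_j\partial_j$, put $\mathcal I_D=\{f\in\mathcal M:Df=0\}$.

A *tower* is a chain $\mathbb C(t)=K_0\subset\dots\subset K_r\subset\mathcal M$ in which each step has one of three types:

- **(a)** $K_i$ is algebraic over $K_{i-1}$.
- **(b)** $K_i=K_{i-1}(y)$, where $\partial_jy\in K_{i-1}$ for all $j$.
- **(c)** There are $g_1,\dots,g_m\in K_{i-1}$ with nonzero Jacobian, and $K_i=K_{i-1}\mathcal I_D$. Here $D_j=\partial/\partial g_j$ and $D=D_m$.

In (c), the $D_j$ commute and are related to the $\partial_j$ by an invertible matrix over $K_{i-1}$. Thus $\mathcal I_D$ is stable under all the $D_j$. It follows that every $K_i$ is a *differential field*, meaning that it is stable under all the $\partial_j$.

Every closed form of arity $m-1$ lies in a tower. To adjoin $\varphi(f_1,\dots,f_{m-1})$, take a maximal subset of the $f_i$ with independent differentials, and extend it by coordinates to $g_1,\dots,g_m$. Then $D$ kills every $f_i$, so the new function lies in $\mathcal I_D$.

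We use the following standard facts of Picard–Vessiot theory [14, 18]. Let $\mathbb C(t)\subset K\subset\mathcal M$ be a differential field.

- The group of differential automorphisms of $K(\Pi)$ over $K$ is a closed subgroup of $G$, acting on $\Pi$ by right multiplication. Its fixed field is $K$, and its dimension is the transcendence degree of $K(\Pi)$ over $K$.
- Intermediate differential fields correspond to closed subgroups. Those stable under the group correspond to normal subgroups.
- If a subfield $N\subset\mathcal M$ is stable under $D$, then $N$ and $\mathcal I_D$ are linearly disjoint over $N\cap\mathcal I_D$.

We call $K$ *full* if the group is all of $G$. The group over $\mathbb C(t)$ contains the monodromy, so $\mathbb C(t)$ is full by (M).

A *module* over $K$ is a vector space with commuting operators $\nabla_j$ that obey the Leibniz rule over $\partial_j$. For $X=\sum a_j\partial_j$ we put $\nabla_X=\sum a_j\nabla_j$. A representation $\rho$ of $G$, with derivative $\rho'$, gives the module $W_\rho=K^{\dim\rho}$ with $\nabla_j=\partial_j-\rho'(A_j)$. The columns of $\rho(\Pi)$ are killed by all the $\nabla_j$. If $K$ is full and $\rho$ is irreducible, then $W_\rho$ is irreducible [18].

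**Contact forms.** Let $\Omega_{K/\mathbb C}$ be the space of Kähler differentials. Let $\Omega^0_K$ be the subspace of forms that vanish on $\partial_1,\dots,\partial_m$. It is spanned by the forms
$$d_0f=df-\sum_j(\partial_jf)\,dt_j,\qquad f\in K.$$
The map $d_0$ is a derivation. It identifies $\Omega^0_K$ with $\Omega_{K/\mathbb C(t)}$, so $d_0f=0$ exactly when $f$ is algebraic over $\mathbb C(t)$.

A derivation $X$ acts on forms by the Lie derivative $\mathcal L_X(f\,dg)=(Xf)\,dg+f\,d(Xg)$. The operators $\nabla_j=\mathcal L_{\partial_j}$ make $\Omega^0_K$ a module, with $\nabla_jd_0f=d_0\partial_jf$. Since $\mathcal L_{aX}\xi=a\mathcal L_X\xi+\xi(X)\,da$, we have $\mathcal L_X=\nabla_X$ on $\Omega_K^0$ for every $K$-linear combination $X$ of the $\partial_j$.

**Lemma 7.** *Let $K=K_r$ be the top of a tower, and suppose that $K$ is full. Let $N$ be a quotient module of $\Omega^0_K$, and let $\rho$ be a nontrivial irreducible representation of $G$. If a vector $\xi$ with entries in $N$ satisfies $\nabla_j\xi=\rho'(A_j)\xi$ for all $j$, then $\xi=0$.*

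*Proof.* Let $\rho^*$ be the dual representation and put $W=W_{\rho^*}$. The map $\ell\mapsto\ell\cdot\xi$ is a homomorphism from $W$ to $N$. If $\xi\neq0$, it is injective, because $W$ is irreducible.

Let $N_i\subset\Omega_K^0$ be the submodule spanned by $d_0K_i$, so that $N_0=0$ and $N_r=\Omega_K^0$. Being irreducible, $W$ is a subquotient of some $N_i/N_{i-1}$. In a step of type (a), this quotient is zero.

In a step of type (c), the quotient is spanned by the classes of $d_0y$ with $y\in\mathcal I_D$. Write $D=\sum a_j\partial_j$ with $a_j\in K_{i-1}$. Then
$$\nabla_Dd_0y=d_0(Dy)-\sum_j(\partial_jy)\,d_0a_j\in N_{i-1}.$$
So $N_i/N_{i-1}$ is spanned by vectors killed by $\nabla_D$. Over the ring of operators $K[D]$, it is therefore a sum of copies of the simple module $K$, and so is each of its subquotients. Hence $W$ has a basis killed by $\nabla_D$.

Express the columns of $\rho^*(\Pi)$ in this basis. Their coordinates are killed by $D$, so they lie in $\mathcal I_D\subset K$. Thus $\rho^*(\Pi)$ has entries in $K$, and $G$ acts trivially on it. This is a contradiction.

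In a step of type (b), the class of $d_0y$ is killed by all the $\nabla_j$. The same argument applies, with the coordinates now being constants. ∎

**The main step.** We now show that no step of a tower can reduce the group.

**Lemma 8.** *Every field in a tower is full.*

*Proof.* Suppose that $B=K_{i-1}$ is full, and put $L=B(\Pi)$. We show that $\Pi$ has the same transcendence degree over $K_i$ as over $B$. This is clear for type (a).

For type (b), the degree can drop only if $y\notin B$ and $y$ is algebraic over $L$. The normalized trace of $y$ in $L$ has the same derivatives as $y$, so then $y\in L$. Now $s\mapsto s(y)-y$ is a nontrivial homomorphism $G\to\mathbb C$, and $G$ has none.

For type (c), put $F=B\cap\mathcal I_D$ and $F'=L\cap\mathcal I_D$. If $F'=F$, then $L$ and $\mathcal I_D$ are linearly disjoint over $F$. Hence $L$ and $K_i=B\mathcal I_D$ are linearly disjoint over $B$, and we are done. We assume $F'\ne F$ and derive a contradiction.

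*Step 1: comparing differentials.* The field $F'$ is stable under $G$ and under the $D_j$. So $BF'$ is a $G$-stable differential subfield of $L$ that is larger than $B$. It corresponds to a proper closed normal subgroup of $G$, which is finite. Thus $L$ is algebraic over $BF'$. As $B$ and $F'$ are linearly disjoint over $F$, we get
$$\Omega_{L/F'}=L\otimes_B\Omega_{B/F}.\tag{2}$$
This identification respects $G$ and the operators $\mathcal L_{D_j}$.

*Step 2: the connection form.* Consider
$$\theta=(d\Pi)\Pi^{-1}-A=(d_0\Pi)\Pi^{-1}\in\mathfrak g\otimes\Omega^0_L.$$
It is invariant under $G$, which multiplies $\Pi$ on the right by constants. Since $d_0A_j=0$, equation (1) gives $\nabla_j\theta=[A_j,\theta]$.

Let $\eta$ be the image of $\theta$ in $\mathfrak g\otimes\Omega_{L/F'}$. By (2) and invariance, the entries of $\eta$ lie in $\Omega_{B/F}$. They vanish on $D$, because the entries of $\theta$ do.

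*Step 3: $\eta$ vanishes.* Let $N$ be the image of $\Omega^0_B$ in $\Omega_{B/F}$. The projection commutes with the $\mathcal L_{D_j}$, so $N$ is a quotient module of $\Omega_B^0$.

Every form in $\Omega_{B/F}$ that vanishes on $D$ lies in $N$. Indeed, lift it to $\xi\in\Omega_{B/\mathbb C}$ and subtract $\sum_{j<m}\xi(D_j)\,dg_j$. The result lies in $\Omega_B^0$. It has the same image, since $g_1,\dots,g_{m-1}\in F$.

Thus $\eta$ has entries in $N$ and satisfies $\nabla_j\eta=[A_j,\eta]$. Lemma 7, applied to $B$ and the adjoint representation, gives $\eta=0$. In other words,
$$d\Pi=A\,\Pi\quad\text{in }\Omega_{L/F'}.\tag{3}$$

*Step 4: finding a curve.* The derivation $D$ kills $F'$ but not every $t_j$, so some $t_j$ is transcendental over $F'$. Take finitely many generators of the ideal of relations of $(t,\Pi)$ over $F'$. Let $k\subset F'$ be the field generated over $\mathbb C$ by their coefficients. Then $k(t,\Pi)$ and $F'$ are linearly disjoint over $k$, so (3) also holds in $\Omega_{k(t,\Pi)/k}$.

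The extension $k\subset k(t,\Pi)$ comes from a dominant morphism of complex varieties. On an open part of a general fibre, $t$ is a nonconstant map to $U$, the matrix $\Pi$ is regular and invertible, and $d\Pi=A\Pi$. A general curve in this fibre contradicts Lemma 6. ∎

**Proof of Theorem 5.** Let $K$ be the top of a tower containing $J$ and all algebraic germs. It is full by Lemma 8.

By (1), the vectors $\ell\in K^{2g}$ with $\ell\cdot I\in K$ form a submodule of the dual of the standard module. This submodule contains $\lambda\neq0$, so it is everything by irreducibility. Hence the entries of $I$ lie in $K$.

Applying $d_0$ to (1) gives $\nabla_jd_0I=A_j\,d_0I$. Lemma 7 yields $d_0I=0$. So $I$ is algebraic, and therefore $J$ is algebraic. ∎

**Hyperelliptic curves.** We recall a standard way to verify (M). For a double cover of the line, an arc joining two branch points lifts to a cycle $\delta$. If the two points make a full turn around each other along the arc, the monodromy is the square of the Dehn twist along $\delta$. By the Picard–Lefschetz formula [2], it acts on cycles and paths by
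$$\gamma\mapsto\gamma\pm2\langle\gamma,\delta\rangle\delta.\tag{4}$$

Suppose that such turns occur in the family for $2g$ consecutive intervals between real branch points. Their cycles $\delta_1,\dots,\delta_{2g}$ form a basis of $H_1$ in which only neighbours intersect. Identify $\mathfrak g$ with $\mathrm{Sym}^2H_1$. By (4), the Lie algebra of the Zariski closure of the monodromy contains every $\delta_j^2$. For $i\le j$, the bracket $[\delta_i\delta_j,\delta_{j+1}^2]$ is a nonzero multiple of $\delta_i\delta_{j+1}$. So this Lie algebra is $\mathfrak g$, and (M) holds.

We also note a consequence of (M). The cycles over which the period of $\omega$ vanishes identically form a proper invariant subspace, which must be zero. So *every nonzero cycle gives a nonzero period function*.

For Theorem 4, take the curves $w^2=r(1-r)\prod_i(1-t_ir)$. The $2g$ intervals between the points $1<1/t_1<\dots<1/t_{2g-1}<\infty$ can be collapsed one at a time, which gives (M). The $t_i$ are cross-ratios of the branch points, which gives (N). The function $2J_g$ is a nonzero period of $dr/w$. By (M) it has infinitely many branches, so it is not algebraic. Theorem 5 now gives Theorem 4.

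## 3 Polygons without a closed form

**The polygons.** Start with the convex hexagon whose corners are $(-8,\pm1)$, $(0,\pm32)$ and $(8,\pm3)$. Remove the square with corners $u_\pm=(-4,\pm4)$ and $v_\pm=(4,\pm4)$, as well as $h-1$ small triangles near $(0,20)$. Call the result $P_0$, and let $e$ and $f$ be the left and right edges of the hexagon. Let $\mathcal U$ be a sufficiently small neighbourhood of $P_0$ in the space of all corner coordinates. We keep the same names for the corners and edges of $P\in\mathcal U$.

Since the outer boundary is convex, $d$ is the distance in the plane with the holes removed. In particular, it does not depend on the outer edges. Both $e$ and $f$ lie strictly between the lines $u_+v_+$ and $u_-v_-$. So for $p\in e$ and $q\in f$ we have $d=\min(d_+,d_-)$, where
$$d_\pm(p,q)=\|pu_\pm\|+\ell_\pm+\|v_\pm q\|,\qquad \ell_\pm=\|u_\pm v_\pm\|.$$
Put $\alpha=\|u_+u_-\|/2$, $\beta=\|v_+v_-\|/2$ and $c=(\ell_+-\ell_-)/2$, and define
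$$\sigma(p)=\frac{\|pu_-\|-\|pu_+\|}2,\qquad \tau(q)=c+\frac{\|qv_+\|-\|qv_-\|}2.$$
Then
$$d(p,q)=\tfrac12(d_++d_-)-|\sigma(p)-\tau(q)|.\tag{5}$$

Choose orthonormal coordinates in which $u_\pm=(0,\pm\alpha)$ and $e$ lies on the line $x=X+\mu y$ with $X>0$. The set $\sigma=r$ is a branch of the hyperbola
$$\frac{y^2}{r^2}-\frac{x^2}{\alpha^2-r^2}=1.$$
Put $Q=\alpha^2-(1+\mu^2)r^2$. Solving the quadratic equation shows that this branch meets $e$ at height
$$s_e(r)=\frac{r^2X\mu+r\sqrt{(\alpha^2-r^2)(X^2+Q)}}{Q}.\tag{6}$$
Here $X^2+Q=(1+\mu^2)(a^2-r^2)$, where $a^2=(X^2+\alpha^2)/(1+\mu^2)$.

For $f$, use coordinates in which $v_\pm=(0,\mp\beta)$, and define $X_f$, $\mu_f$ and $b$ in the same way. The height $s_f(r)$ at which $\tau=r$ is given by (6) with $r-c,\beta,X_f,\mu_f$ in place of $r,\alpha,X,\mu$.

On $e$ and $f$, the functions $\sigma$ and $\tau$ have positive derivative with respect to height. The range $[\kappa_0,\kappa_1]$ of $\sigma$ satisfies $\kappa_0<0<\kappa_1$ and lies in the interior of the range of $\tau$. These statements hold for $P_0$, where $f$ is longer than $e$, and hence throughout $\mathcal U$.

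**Reduction to one integral.** Suppose that $E(P)$ has a closed form of arity 3 on an open subset of $\mathcal U$. Then so does $W=|P|^2E(P)$. As coordinates on $\mathcal U$, we take the corners of the holes and the lines of the six outer edges.

Increasing $X$ adds a thin strip along $e$, and increasing $X_f$ adds one along $f$. The mixed second difference of $W$ is twice the integral of $d$ over pairs with one point in each strip. Hence
$$\partial_X\partial_{X_f}W=2\int_e\int_fd(p,q),$$
where both edges are measured by height.

The first term of (5) has an elementary integral. For the second term, let $V_\sigma(r)$ be the measure of $\{\sigma\le r\}$, and define $V_\tau(r)$ likewise. Writing $|\sigma-\tau|$ as the length of the interval between the two values gives
$$\iint|\sigma-\tau|=\int\Big(V_\sigma(r)\big(V_\tau(\infty)-V_\tau(r)\big)+V_\tau(r)\big(V_\sigma(\infty)-V_\sigma(r)\big)\Big)\,dr.\tag{7}$$

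On $[\kappa_0,\kappa_1]$, the functions $V_\sigma$ and $V_\tau$ differ from $s_e$ and $s_f$ by terms independent of $r$. On each side of this interval, $V_\sigma$ is constant. The integrals of $s_e$ and $s_f$ separately are elementary, since integration by parts turns them into integrals of $\sigma$ and $\tau$ along a line. So (7) equals an elementary function minus $2\int_{\kappa_0}^{\kappa_1}s_es_f\,dr$. This last integral therefore has a closed form of arity 3.

We now apply $\partial_X^2\partial_{X_f}^2$. The moving limits contribute only algebraic terms, and (6) gives
$$\partial_X^2s_e=\frac{r\sqrt{\alpha^2-r^2}}{(X^2+Q)^{3/2}}.$$
After dropping an algebraic factor, we obtain a closed form of arity 3 for
$$J=\int_{\kappa_0}^{\kappa_1}\omega,\qquad \omega=\frac{r(r-c)\,w\,dr}{(a^2-r^2)^2\,(b^2-(r-c)^2)^2},$$
where
$$w^2=(\alpha^2-r^2)(a^2-r^2)\big(\beta^2-(r-c)^2\big)\big(b^2-(r-c)^2\big).\tag{8}$$

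The seven algebraic functions $\alpha,\beta,c,a,b,\kappa_0,\kappa_1$ have independent differentials on $\mathcal U$. Indeed, the four side lengths of the hole can be varied independently. Then $a$ and $b$ can be varied by moving $e$ and $f$. Finally, $\kappa_0$ and $\kappa_1$ can be varied by moving the two neighbours of $e$.

Complete these functions to a coordinate system. At a generic point, freeze all coordinates except $t=(a,b,\beta,c)$. Then $J(t)$ is a function of four variables with a closed form of arity 3.

**Checking the hypotheses.** Equation (8) defines curves of genus 3 with branch points $\pm\alpha$, $\pm a$, $c\pm\beta$ and $c\pm b$.

*Condition (M).* Consider the real parameters for which
$$-a<c-b<-\alpha<c-\beta<\alpha<c+\beta<a<c+b.$$
Let $z_1,\dots,z_7$ be the gaps between consecutive points. Up to a common scale, which is fixed by $\alpha$, the gaps are arbitrary positive numbers subject to
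$$z_1+z_2=z_5+z_6,\qquad z_2+z_3=z_6+z_7.$$
Each gap can be made zero while the others stay positive. For $z_1,\dots,z_4$, use respectively
$$(0,2,2,1,1,1,3),\quad(2,0,2,1,1,1,1),\quad(2,2,0,1,3,1,1),\quad(1,1,1,0,1,1,1).$$
The other cases follow by reversing the order. Small complex loops around these collisions give the turns required in Section 2.

*Condition (N).* Along a curve of isomorphic $C_t$, the cross-ratios of the branch points are constant. The points $\pm\alpha,\pm a$ have cross-ratio $((a-\alpha)/(a+\alpha))^2$, so $a$ is constant. Three branch points are then fixed, and hence all of them are. So $t$ is constant.

*The differential.* At infinity, $\omega=O(r^{-2})\,dr$ is regular. Its poles are branch points, and it is odd under $w\mapsto-w$, so it has no residues. At our generic point near $P_0$, we have $\alpha\approx\beta\approx4$, $c\approx0$ and $a\approx b\approx\sqrt{32}$. On the short interval between $\alpha$ and $c+\beta$, the integrand is nonzero and has constant argument. The corresponding period is nonzero, so $\omega$ is not exact.

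*The integral is not algebraic.* In the half-plane $\operatorname{Re}r>0$, draw an arc from $a$ to $c+\beta$ that crosses the real axis exactly once, at a generic point of $(0,\kappa_1)$. Move $a$ along this arc, once around $c+\beta$, and back. Meanwhile $-a$ travels in the other half-plane and encircles no branch point or endpoint, so its motion has no effect.

The cycle $\delta$ over the arc meets the path of integration exactly once. By (4), repeating the loop $n$ times changes $J$ by $\pm2n\oint_\delta\omega$. The cycle $\delta$ is nonzero in homology, so this period is a nonzero function. Thus $J$ has infinitely many branches.

This contradicts Theorem 5 with $m=4$, and Theorem 1 follows.

For Corollary 2, note that the formulas define countably many analytic functions on balls with rational centre and radius. The function $E$ is continuous on $\mathcal U$. By Theorem 1, each of these functions therefore agrees with $E$ on a nowhere dense set. By Baire's theorem, these sets do not cover $\mathcal U$.

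## 4 Four variables suffice for one hole

Let $P$ have exactly one hole. All case distinctions below are given by finitely many semialgebraic conditions. We pass freely to smaller open sets of polygons on which their outcomes are constant.

**At most two shortest paths.** Two shortest paths from $p$ to $q$ visit their common points in the same order. Where they differ, they form *lenses*, that is, simple closed polygons of which any two share at most an end.

A lens has a convex corner other than its two ends. A shortest path bends there, so the lens encloses the hole and touches it at that corner. Two lenses would therefore be nested, and the outer one could not touch the hole in this way. So there is only one lens, and the paths differ by exactly one turn around the hole. Three paths cannot pairwise differ by one turn, so there are at most two.

**Subdividing the polygon.** If $p$ and $q$ are joined by two shortest paths, both are longer than $\|pq\|$. By compactness, we can cut $P$ into triangles so small that each pair $T,T'$ of them is of one of two kinds:

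1. A single homotopy class realizes the distance on all of $T\times T'$.
2. The distance is the minimum over two classes, and in neither class is the shortest path ever a straight segment.

We also cut along all lines through two corners and triangulate again. The corners of the triangles can be taken to be rational functions of the coordinates of $P$, and the two properties persist for nearby polygons. It suffices to integrate $d$ over each product $T\times T'$.

**Pairs of the first kind.** Lift $T$ and $T'$ to the universal cover of $P$ according to the class. There, for almost every line, a shortest path crosses a chord on that line once if the chord separates its ends, and otherwise not at all. By Crofton's formula (compare [8]), the integral of $d$ equals
$$\frac12\int_{\text{chords}}\big(|T_+|\,|T'_-|+|T_-|\,|T'_+|\big)\,\frac{dz\,dz'}{(1+z^2)^{3/2}}.$$
Here the chord lies on the line $y=zx+z'$, and the subscripts denote the parts of a triangle on its two sides.

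The areas are piecewise polynomial in $z'$ and rational in $z$. The pieces are bounded by the conditions that the line passes through a corner of $P$, $T$ or $T'$, and these conditions are linear in $(z,z')$. Integrating over $z'$ leaves integrals of rational functions of $z$ against $(1+z^2)^{-3/2}$. These are elementary.

**Pairs of the second kind.** A bent shortest path in a given class changes its sequence of corners only when an endpoint crosses a line through two corners. So (5) holds on $T\times T'$ with fixed corners $u_\pm$ and $v_\pm$, where $\ell_\pm$ is now the length of the path from $u_\pm$ to $v_\pm$. Its first term has an elementary integral [1, Appendix B]. It remains to evaluate (7), where $V_\sigma$ and $V_\tau$ are now areas.

If $u_+=u_-$, then $V_\sigma$ is a step function. Otherwise, parametrize the branch $\sigma=r$ by
$$(x,y)=\big(\sqrt{\alpha^2-r^2}\,\sinh\chi,\ r\cosh\chi\big).$$
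Along it, $x\,dy-y\,dx=-r\sqrt{\alpha^2-r^2}\,d\chi$ and $e^\chi=y/r+x/\sqrt{\alpha^2-r^2}$.

By (6), with either sign of the root, its intersections with the line of an edge of $T$ are rational in $r$, $\sqrt{\alpha^2-r^2}$ and $\sqrt{a^2-r^2}$. The number $a$ depends on the edge. For a horizontal line the same holds with $a=|y|$.

Green's theorem now expresses $V_\sigma(r)$ piecewise as a sum of terms $\phi$ and $\phi\log\psi$. In each term, $\phi$ and $\psi$ are rational in these three quantities for a single edge. The functions $\phi$, $\psi=e^\chi$ and $1/\psi$ are bounded on each piece. The same description holds for $V_\tau$.

Thus (7) is a finite sum of integrals
$$\int_\gamma\omega\,\Lambda,\qquad \Lambda=\log\psi_1\cdots\log\psi_n,\quad 0\le n\le2.\tag{9}$$
Each is taken on the smooth projective curve $C$ obtained by adjoining to $\mathbb C(r)$ the square roots of some or all of the four factors in (8). The endpoints of $\gamma$ are algebraic in $P$. The form $\omega$ and the functions $\psi_i^{\pm1}$ are rational on $C$ and regular along $\gamma$.

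After rescaling $r$, the curve $C$ depends only on the ratios of $\alpha,a,\beta,b,c$. Its periods are therefore analytic functions of at most four algebraic functions of $P$.

**From periods to integrals.** Let $S\subset C$ be a nonempty finite set, disjoint from $\gamma$ and depending algebraically on $P$, that contains the poles of $\omega$ and of the $\psi_i^{\pm1}$. Extend a basis of the cohomology of $C$ to a basis $\omega_1,\dots,\omega_N$ for $C\setminus S$, using differentials with constant residues. The derivatives of the new classes have no residues. So the period matrix $\Pi$ of $C\setminus S$ arises from that of $C$ by quadratures, and it has a closed form of arity 4.

We use induction on $n$. Let $I=(\int_\gamma\omega_i\Lambda)_i$, and differentiate with respect to a coordinate of $P$. Differentiating a logarithm removes it. Integrating an exact form by parts also removes a logarithm, up to boundary values. Hence
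$$\partial_jI=A_jI+b_j,\qquad \partial_j\Pi=A_j\Pi,$$
where $b_j$ consists of elementary boundary values and integrals (9) with fewer logarithms. By induction, $b_j$ has a closed form of arity 4.

Since $\partial_j(\Pi^{-1}I)=\Pi^{-1}b_j$, one more quadrature gives $I$. Finally, $\omega$ is a combination of the $\omega_i$ plus an exact form, so (9) also has a closed form of arity 4. This proves Theorem 3.

## 5 Concluding remarks

With two or more holes, three shortest paths can tie, and the reduction to curves in Section 4 no longer applies. We do not know the least sufficient arity in that case. We also do not know whether $E(P)$ fails to be elementary on *every* open set of polygons with holes.

Our theorems concern formulas in the coordinates. They do not decide whether the single number $E(P_0)$ is elementary, which is a question of transcendental number theory. Nor does Theorem 5 bear on the algebraic form of Hilbert's thirteenth problem, since all algebraic functions count as closed forms here.
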